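\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\KN}{\bar K N}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\begin{center}
{\Large\bf Magnetic moments of the $\Lambda(1405)$ and $\Lambda(1670)$
with the complete Weinberg--Tomozawa current}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the chiral unitary calculations of the magnetic moments of the
$\Lambda(1405)$ and $\Lambda(1670)$ omit a leading order contact current, which is
fixed by the Weinberg--Tomozawa interaction and the ground state moments. We
include it and evaluate the photon loops covariantly and in closed form. In nuclear
magnetons, the moments are $0.80+0.04i$ and $0.27-0.24i$ for the two
$\Lambda(1405)$ poles and $-0.80+0.04i$ for the $\Lambda(1670)$. The first and the
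last are about three times the earlier values. The transition moment from the
$\Lambda(1670)$ to the narrow $\Lambda(1405)$ pole has modulus $0.22$, which raises
the radiative branching ratio from $2\times10^{-6}$ to about $10^{-4}$.
\end{abstract}

\section{Introduction}

The magnetic moment of a baryon resonance tells us which constituents carry its
spin. It can therefore help to separate a three-quark state from a meson--baryon
state. The second picture is realized in the chiral unitary approach
\cite{KSW,OR,OM,ORB}, where the iterated Weinberg--Tomozawa interaction produces
two poles near the $\Lambda(1405)$ and a third one for the $\Lambda(1670)$
\cite{twopole}.

The magnetic moments of these states were first obtained by Jido, Hosaka, Nacher,
Oset and Ramos \cite{JHNOR}. At the three poles they found the moduli $0.30$, $0.41$
and $0.23$, in nuclear magnetons. They also found a very small
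$\Lambda(1670)\to\Lambda(1405)$ transition moment, about $0.02$, and proposed the
resulting suppression of the radiative decay as a test against the quark model.
Their method was applied to the $N(1535)$ in \cite{HNJH}. Sekihara, Hyodo and Jido
\cite{SHJ08,SHJ11} extended it to gauge invariant form factors of the
$\Lambda(1405)$, following the treatment of gauge invariance in \cite{BBMN}. Related
loop calculations now exist for pentaquarks \cite{PSS}. The $\Lambda$ moments have
also been studied in a chiral quark model \cite{MKSD}, and quark sector
contributions for the $\Lambda(1405)$ have been computed on the lattice
\cite{Hall}. To our knowledge, \cite{JHNOR} remains the only chiral unitary
determination of the $\Lambda(1670)$ moment and of the transition moments.

Refs.~\cite{JHNOR,HNJH,SHJ08,SHJ11} all put the Weinberg--Tomozawa vertex on shell
before the photon is attached. We show that this loses a magnetic contact term of
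the same chiral order as the one they keep. The lost term is gauge invariant by
itself, so the Ward identity does not reveal it. Without it, however, the amplitude
disagrees with the chiral Lagrangian already at tree level, and the moments violate
Larmor's theorem. We restore this term. We also include baryon recoil, the photon
coupling to the mesons and the finite photon momentum in the transitions. The
scattering amplitude is unchanged and no parameter is refitted.

Section 2 derives the current and the loop functions. Section 3 extracts the
moments at the poles and proves a sum rule for them. Section 4 gives the numerical
values and traces the differences from \cite{JHNOR}. Section 5 compares with quark
models, and section 6 concludes.

\section{Evaluation of the photon coupling}

We use the lowest order chiral Lagrangian with the magnetic terms of \cite{MS}. As
in \cite{ORB,JHNOR}, Born terms with the axial couplings are left out. A channel $j$
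consists of a meson $\phi_j$ of mass $m_j$ and a baryon $B_j$ of mass $M_j$, and we
write $\Psi_j=\phi_jB_j$. The baryon terms that enter the $s$-channel ladder are
\begin{equation}
{\cal L}=\bar B\cD B+\frac{C_{ij}}{4f^2}
\left[\bar\Psi_i(i\slashed D\phi_j)B_j+{\rm h.c.}\right]
+A_{ij}\bar\Psi_i\cP\Psi_j ,
\label{lag}
\end{equation}
with
\begin{equation}
\cD=i\slashed D-M+\kappa\cP,\qquad
\cP=-\frac{e}{4M_p}\sigma^{\mu\nu}F_{\mu\nu},\qquad
A=\frac{b_DX+b_FY}{2f^2}.
\end{equation}
Here $D_\mu$ is the electromagnetic covariant derivative and $\kappa$ is the matrix
of anomalous moments. A baryon of charge $Q$ has the total moment
$\mu=\kappa+QM_p/M$. The matrix $C$ is tabulated in \cite{OR}, and $X$ and $Y$ in
\cite{JHNOR}. In the SU(3) limit $\kappa=b_Dd+b_FQ$, with $d$ the $D$-type
coefficient, $b_D=2.40$ and $b_F=0.82$. Ref.~\cite{JHNOR} absorbs the Dirac moment
into $b_F$ and so uses $1.82$.

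\subsection{The contact current}

The product rule gives
\begin{equation}
(i\slashed D\phi_j)B_j=(\cD\Psi)_j-\phi_j(\cD B)_j ,
\label{prod}
\end{equation}
where $\cD$ acts on $\Psi_j$ with the total charge, but with the mass and the
anomalous moment of the baryon. The last term is proportional to the baryon
equation of motion in the external field. A shift of $B$ of order $\phi^2B/f^2$
removes it, and otherwise changes only vertices with four or more mesons. In a
ladder diagram this term cancels an adjacent baryon propagator and leaves a meson
tadpole, which is what the on-shell factorization absorbs into renormalized
parameters \cite{OR}. The interaction becomes
\begin{equation}
{\cal L}_{\rm int}=\frac1{4f^2}\bar\Psi\Big[\{C,i\slashed D-M\}+K\cP\Big]\Psi,
\qquad K=4f^2A+\{C,\kappa\}.
\label{K}
\end{equation}
The first term is the usual on-shell potential with minimal coupling. The
anticommutator $\{C,\kappa\}$ is absent from \cite{JHNOR,HNJH,SHJ08,SHJ11}. That
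off-shell terms can be traded for contact currents is well known \cite{FS}. The
point here is that this current is fixed and of leading order.

The term can be checked at tree level with static baryons, where the full moment
$\mu$ takes the place of $\kappa$. Let the meson energies be $\omega$ and $\omega'$
and the photon energy $q_0$. The total energy is $z=M_j+\omega$ before the emission
and $z'=M_i+\omega'=z-q_0$ after it. The Lagrangian gives the vertex
$-C_{ij}(\omega+\omega')/4f^2$, while the on-shell potential is
\begin{equation}
V_{ij}(z)=-\frac{C_{ij}}{4f^2}(2z-M_i-M_j).
\end{equation}
At $z$ and $z'$ the bracket equals $\omega+\omega'+q_0$ and $\omega+\omega'-q_0$.
The two diagrams with emission from an external baryon therefore sum to
\begin{equation}
-\frac{C_{ij}(\omega+\omega')}{4f^2}\,\frac{\mu_i-\mu_j}{q_0}
=\frac{\mu_iV_{ij}(z)-\mu_jV_{ij}(z')}{q_0}+\frac{C_{ij}(\mu_i+\mu_j)}{4f^2}.
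\label{tree}
\end{equation}
Attaching the photon to the on-shell vertex gives only the first term on the right.
The second is the new contact term.

This term cancels part of $A$ exactly. The $F$-type magnetic operator has the same
flavor structure as the photon term in the chiral connection. Its two-meson part is
therefore that of the minimally coupled Weinberg--Tomozawa vertex,
\begin{equation}
2Y_{ij}=C_{ij}(Q^\phi_i+Q^\phi_j),
\end{equation}
with $Q^\phi$ the meson charge. The tables of \cite{JHNOR,HNJH} satisfy this
relation. Adding the $F$-type part of $\{C,\kappa\}$ gives
$2b_F(Q^\phi+Q)\,C$. Hence, for SU(3) symmetric moments, \emph{the $F$-type contact
current of a neutral system vanishes}.

We label the $I=0$ channels $\KN$, $\pi\Sigma$, $\eta\Lambda$, $K\Xi$ by $1,\dots,4$,
and take in each the symmetric sum of the charge states. The projections of $C$ and
$K$ are listed in table~\ref{tab:K}. They follow from
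\begin{equation}
K_{ij}=2b_DX_{ij}+C_{ij}\left[\bar\kappa_i+\bar\kappa_j-b_F(\bar Q_i+\bar Q_j)\right],
\label{K0}
\end{equation}
where a bar denotes the average over the baryon multiplet, so that
$\bar Q=(\frac12,0,0,-\frac12)$. In the important $K\Xi$ channel the new term
reverses the sign of the contact current.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccccc}
\hline
$ij$ & 11 & 12 & 13 & 22 & 24 & 34 & 44\\
\hline
$C_{ij}$ & $3$ & $\sqrt{3/2}$ & $3/\sqrt2$ & $4$ & $\sqrt{3/2}$ & $3/\sqrt2$ & $3$\\
$2X_{ij}/C_{ij}$ & $-1/3$ & $1/2$ & $-1/6$ & $0$ & $1/2$ & $-1/6$ & $-1/3$\\
\hline
$4f^2A_{ij}/C_{ij}$ of \cite{JHNOR} & $-2.62$ & $0.29$ & $-1.31$ & $0$ & $2.11$ & $0.51$ & $1.02$\\
$K_{ij}/C_{ij}$, measured moments & $-1.74$ & $1.38$ & $-1.48$ & $1.30$ & $1.66$ & $-1.20$ & $-1.17$\\
$K_{ij}/C_{ij}$, SU(3) moments & $-1.6$ & $1.6$ & $-1.6$ & $1.6$ & $1.6$ & $-1.6$ & $-1.6$\\
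\hline
\end{tabular}
\caption{The symmetric $I=0$ matrices. Entries not shown vanish. The last row is
$\pm\frac23b_D$.\label{tab:K}}
\end{table}

\subsection{The scattering amplitude}

The vertex (\ref{K}) depends only on the total momentum $P$, so the ladder sums
algebraically, as in the covariant treatments \cite{NRA,LK}. We drop tadpoles and
act on a spinor with $\slashed Pu=zu$, $s=z^2$. Then
\begin{equation}
\hat T=(1-V\Sigma)^{-1}V,\qquad \Sigma_l=(E_l+M_l)I_l ,
\label{T}
\end{equation}
where $E_l$ is the baryon energy and $G_l=2M_lI_l$ is the usual loop function. With
$N_l^2=(E_l+M_l)/2M_l$, the matrix $N\hat TN$ is exactly the amplitude used in
\cite{ORB,JHNOR}.

For each channel we define
\begin{equation}
\cosh\theta=\frac{s-M^2-m^2}{2Mm},\quad \rho=2Mm\sinh\theta,\quad
\vartheta=\theta-i\pi,\quad \ell=\ln\frac{M^2}{m^2},\quad x_0=\frac Ez .
\end{equation}
For an open channel ${\rm Re}\,\theta>0$, and for a closed one
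$0<{\rm Im}\,\theta<\pi$. This selects the sheet on which each pole lies. With the
subtraction constant $a$ at the scale $\lambda$,
\begin{equation}
16\pi^2I=a+\ln(m^2/\lambda^2)+x_0\ell+\rho\vartheta/s .
\label{I}
\end{equation}

\subsection{The loops with a photon}

Consider the emission of a real photon, $q=P-P'$, between spinors of masses $z_a$
and $z_b$. The magnetic vertex is $\slashed\epsilon\slashed q/2M_p$, and the Gordon
identity reads
\begin{equation}
\slashed\epsilon\slashed q=(z_a+z_b)\slashed\epsilon-2P\cdot\epsilon .
\label{gordon}
\end{equation}
Let $x$ be the total Feynman parameter of the meson lines. The two lines next to the
photon share their parameter in the ratio $t:(1-t)$. Every triangle then has the
denominator $\Delta(x,\bar s)$, where
\begin{equation}
\Delta(x,s)=xm^2+(1-x)M^2-x(1-x)s,\qquad \bar s=ts_a+(1-t)s_b .
\end{equation}
We also write $\bar z=tz_a+(1-t)z_b$.

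When the photon couples to the baryon, the measure is $(1-x)\,dx\,dt$. Apart from
the shifted loop momentum $l$, the two baryon numerators are
\begin{equation}
M+xz_b-(1-x)t\slashed q ,\qquad M+xz_a+(1-x)(1-t)\slashed q .
\label{num}
\end{equation}
For the Pauli vertex the $\slashed q$ terms drop out, because
$\slashed q\slashed\epsilon\slashed q=\slashed q\slashed q=0$. The term quadratic in
$l$ contains $\gamma_\alpha\slashed\epsilon\slashed q\gamma^\alpha$, which vanishes in
four dimensions and leaves only a regulator dependent constant $c$. The loop is
$\kappa L_P\,\slashed\epsilon\slashed q/2M_p$ with
\begin{equation}
16\pi^2L_P=\int_0^1\!dx\,(1-x)\int_0^1\!dt\,
\frac{(M+xz_a)(M+xz_b)}{\Delta(x,\bar s)}+c .
\label{LP}
\end{equation}
For $z_a=z_b=z$ the numerator equals $\Delta+2xz(E+M)$, so that
\begin{equation}
L_P(z,z)=-(E+M)\frac{dI}{dz}+\frac{c+1/2}{16\pi^2}.
\label{LPdiag}
\end{equation}
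We choose $c=-1/2$. The loop then reduces to $-dG/dz$ for static baryons, as the sum
rule of section 3 requires.

The charge couplings of the baryon and the meson must be taken together. Their sum
can be written as $F_1\slashed\epsilon+F_2\slashed\epsilon\slashed q$ by
(\ref{gordon}). In a neutral channel it vanishes for $\epsilon\to q$, which forces
$F_1=0$. It is therefore enough to collect the $\slashed\epsilon\slashed q$ terms.
\begin{itemize}
\item For the baryon, inserting $\slashed\epsilon$ between the factors (\ref{num})
gives $(1-x)(M+x\bar z)\slashed\epsilon\slashed q$.
\item For the meson, of charge $-Q$, the measure is $x\,dx\,dt$ and the numerator is
$2(1-x)(M+x\bar z)P\cdot\epsilon$. By (\ref{gordon}) this contains
$-(1-x)(M+x\bar z)\slashed\epsilon\slashed q$.
\end{itemize}
The terms quadratic in $l$ contribute only to $F_1$. The weights $(1-x)^2$ and
$x(1-x)$ add, and $F_2=QL_Q$ with the finite integral
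\begin{equation}
16\pi^2L_Q=\int_0^1\!dx\,(1-x)\int_0^1\!dt\,\frac{M+x\bar z}{\Delta(x,\bar s)} .
\label{LQ}
\end{equation}
For $z_a=z_b$ the two pieces are the familiar Yukawa contributions to $g-2$
\cite{Lev}. Close to threshold $M+xz\to2M$ in the dominant region, so
$2ML_Q\to L_P$ and the Dirac moment is recovered.

To do the integrals we define $[H]=-[H(s_a)-H(s_b)]/(s_a-s_b)$, which becomes
$-dH/ds$ at equal energies. We use
\begin{equation}
\int_0^1\frac{dt}{\Delta}=\frac{[\ln\Delta]}{x(1-x)},\qquad
\bar z=\frac{\bar s+z_az_b}{z_a+z_b},
\end{equation}
and obtain
\begin{align}
16\pi^2L_P&=M^2[H_{-1}]+M(z_a+z_b)[H_0]+z_az_b[H_1]-\tfrac12 ,\label{LPc}\\
16\pi^2L_Q&=M[H_{-1}]+
\frac{(M^2-m^2)[H_{-1}]+m^2[\vartheta^2]+z_az_b[H_0]-1}{z_a+z_b}.\label{LQc}
\end{align}
Here $H_n$ is $\int_0^1 dx\,x^n\ln\Delta$ up to an $s$-independent subtraction, and we
used $[\vartheta^2]=[H_{-1}]+\int_0^1dx\,[\ln\Delta]/(1-x)$. In terms of the roots
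$x_\pm=x_0\pm\rho/2s$ of $\Delta$,
\begin{align}
H_0&=x_0\ell+\rho\vartheta/s-2,\qquad
H_1=x_0H_0+\frac{M^2-m^2-M^2\ell}{2s},\nonumber\\
H_{-1}&=\sum_\pm\left\{\left(\tfrac12\ell\pm\vartheta\right)\ln x_\pm
+{\rm Li}_2\left(1-1/x_\pm\right)\right\}.
\label{Hn}
\end{align}
These can be verified by differentiation, using $d\theta/ds=1/\rho$ and
$\int_0^1dx/\Delta=-2\vartheta/\rho$. Each of $s_a$ and $s_b$ is continued to the sheet
of its own pole.

\section{Moments at the resonance poles}

Define the symmetric matrix
\begin{equation}
\cM(z)=h(z)+\{C,z-M\},\qquad h_l=4f^2/\Sigma_l .
\end{equation}
Eq.~(\ref{T}) is equivalent to
$\hat T=-\Sigma^{-1}+4f^2\Sigma^{-1}\cM^{-1}\Sigma^{-1}$. At a pole $z_a$ we therefore
have $\hat T\simeq g^ag^{aT}/(z-z_a)$, with
\begin{equation}
\cM(z_a)w^a=0,\qquad w^{aT}\cM'(z_a)w^a=1,\qquad g^a_l=\frac{h_lw^a_l}{2f}.
\label{pole}
\end{equation}
As in \cite{JHNOR,SHJ08}, the moments are the residues of the terms of the radiative
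amplitude that have a pole on each side of the photon. These terms come from the
triangles, flanked by $\hat T$, and from the contact vertex, flanked by
$1+\hat T\Sigma$ and $1+\Sigma\hat T$. The minimal coupling in (\ref{K}) vanishes for
neutral channels. Since $\Sigma g=2fw$, we arrive at our main formula,
\begin{equation}
\boxed{\;\mu_{ab}=\sum_l\left(\kappa_lR^{ab}_l+Q_lS^{ab}_l\right)+w^{aT}Kw^b\;}
\label{main}
\end{equation}
with
\begin{equation}
R_l^{ab}=g^a_lg^b_lL_{P,l}(z_a,z_b),\qquad
S_l^{ab}=2M_p\,g^a_lg^b_lL_{Q,l}(z_a,z_b).
\end{equation}
It gives the magnetic moments for $a=b$ and the transition moments for $a\ne b$. In
the isospin limit $\kappa_l$ and $Q_l$ are replaced by their multiplet averages.

The formula obeys a sum rule. Suppose that all baryons are static and have the same
moment $\mu_0$, and that $A=0$. The magnetic interaction is then proportional to the
conserved baryon spin. By Larmor's theorem every resonance must have the moment
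$\mu_0$, and no transition can occur. In this limit partial fractions give
\begin{equation}
L_P=-\frac{\Sigma(z_a)-\Sigma(z_b)}{z_a-z_b},
\label{dd}
\end{equation}
and $K=2\mu_0C$. Eq.~(\ref{main}) becomes
\begin{equation}
\mu_{ab}=\mu_0\,w^{aT}\,\frac{\cM(z_a)-\cM(z_b)}{z_a-z_b}\,w^b=\mu_0\,\delta_{ab},
\label{larmor}
\end{equation}
where the last step follows from (\ref{pole}). Without the new term the diagonal
result would be $\mu_0\sum_lR^{aa}_l$. This sum is the compositeness, which differs
from one when the potential depends on energy \cite{SHJ15}. The earlier formula thus
assigns no magnetic moment to the part of the norm that comes from $dV/dz$.

The narrow $\Lambda(1405)$ pole lies close to the $K^-p$ and $\bar K^0n$ thresholds,
so we also need the effect of the isospin mass splittings. We estimate it to first
order, with the static form of (\ref{main}) in the particle basis,
\begin{equation}
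\mu_{aa}=w^T\cK w,\qquad \cK={\rm diag}(\chi_l\mu_l)+K,\qquad
\chi_l=R_l^{aa}/w_l^2 .
\end{equation}
Let the splittings lower the threshold of channel $l$ by $\varepsilon_l$ and its baryon
mass by $\varepsilon^B_l$. Treating a threshold shift as an energy shift, we have
$\delta\cM=\varepsilon h'+\{C,\varepsilon^B\}$. Only the isovector part contributes,
and it changes neither the pole nor the norm at first order. Hence
\begin{equation}
\delta\mu=\sum_lw_l^2\varepsilon_l\mu_l\chi_l'+2\,\delta w^T\cK w,\qquad
\delta w=-\cM_{I=1}^{-1}\,\delta\cM\,w .
\label{iso}
\end{equation}
The $\Lambda\Sigma^0$ transition moment enters at this order. For its loop we use the
mean of the two adjacent channels, as in \cite{HNJH}.

\section{Results}

We take $f=1.123\times93$~MeV, $\lambda=630$~MeV and the subtraction constants of
\cite{ORB}. These are $-1.84$, $-2.00$, $-2.25$, $-2.67$ for the four $I=0$ channels,
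$-1.83$ for $\pi\Lambda$ and $-2.38$ for $\eta\Sigma$. The averaged masses, in MeV, are
those of \cite{SHJ11}: $138.04$, $495.67$, $547.45$ for $\pi$, $K$, $\eta$, and $938.92$,
$1115.68$, $1193.12$, $1318.11$ for $N$, $\Lambda$, $\Sigma$, $\Xi$. The measured moments
\cite{PDG}, with $\mu_{\Sigma^0}=(\mu_{\Sigma^+}+\mu_{\Sigma^-})/2$, give
\begin{equation}
\bar\mu=(0.440,\,0.649,\,-0.613,\,-0.951),\qquad
\bar\kappa=(-0.060,\,0.649,\,-0.613,\,-0.595).
\end{equation}
All numbers below come from direct evaluation of the closed expressions, and the
tables contain the intermediate values.

Table~\ref{tab:poles} shows the solutions of (\ref{pole}). The listed energies lie
within $0.5$~MeV of the zeros of $\det\cM$. The poles and couplings agree with those
of \cite{twopole} up to phase conventions. Table~\ref{tab:parts} shows the separate
terms of (\ref{main}).

\begin{table}[ht]
\centering\footnotesize
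\begin{tabular}{ll|cccc}
\hline
pole [MeV] & & $\KN$ & $\pi\Sigma$ & $\eta\Lambda$ & $K\Xi$\\
\hline
$z_1=1391-66i$ & $16\pi^2I$ & $-0.714+0.333i$ & $-1.457-0.712i$ & $-0.326+0.105i$ & $-0.377+0.069i$\\
 & $10\,w$ & $0.150-0.935i$ & $3.374-0.337i$ & $-0.053-0.165i$ & $0.113-0.147i$\\
 & $g$ & $-1.22+1.75i$ & $-2.46+1.51i$ & $-0.01+0.78i$ & $-0.46+0.42i$\\
\hline
$z_2=1426.8-16.3i$ & $16\pi^2I$ & $-1.102+0.215i$ & $-1.172-0.779i$ & $-0.397+0.030i$ & $-0.421+0.019i$\\
 & $10\,w$ & $1.710+0.272i$ & $-0.463+1.469i$ & $0.373+0.026i$ & $0.042+0.107i$\\
 & $g$ & $-2.54-0.94i$ & $-0.42-1.45i$ & $-1.42-0.21i$ & $-0.11-0.33i$\\
\hline
$z_3=1680-20i$ & $16\pi^2I$ & $-0.983-1.619i$ & $-0.846-1.518i$ & $-1.756-0.515i$ & $-0.847+0.053i$\\
 & $10\,w$ & $-0.850+0.128i$ & $-0.299+0.159i$ & $1.288+0.234i$ & $2.318-0.232i$\\
 & $g$ & $0.30-0.70i$ & $0.01-0.26i$ & $-1.05+0.11i$ & $-3.48+0.12i$\\
\hline
\end{tabular}
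\caption{Loop functions, null vectors and couplings at the three
poles.\label{tab:poles}}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l|ccccc}
\hline
$ab$ & 11 & 22 & 33 & 32 & 31\\
\hline
$R_{\KN}$ & $-0.206-0.122i$ & $0.977+0.044i$ & $0.024-0.002i$ & $-0.121-0.134i$ & $-0.086+0.098i$\\
$R_{\pi\Sigma}$ & $0.358+0.523i$ & $-0.041-0.147i$ & $0.002-0.002i$ & $0.003-0.019i$ & $-0.040+0.002i$\\
$R_{\eta\Lambda}$ & $-0.013+0.003i$ & $0.049+0.012i$ & $-0.070+0.156i$ & $0.111+0.052i$ & $0.010-0.060i$\\
$R_{K\Xi}$ & $0.000-0.007i$ & $-0.002+0.001i$ & $0.516-0.093i$ & $0.014+0.031i$ & $0.036-0.044i$\\
$S_{\KN}$ & $-0.221-0.158i$ & $1.031+0.087i$ & $0.022-0.006i$ & $-0.129-0.122i$ & $-0.082+0.105i$\\
$S_{K\Xi}$ & $0.000-0.007i$ & $-0.002+0.002i$ & $0.450-0.073i$ & $0.013+0.030i$ & $0.036-0.042i$\\
$wKw$ & $0.662-0.233i$ & $-0.337-0.050i$ & $-0.323+0.046i$ & $-0.033-0.010i$ & $0.039+0.036i$\\
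\hline
$\mu_{ab}$ & $0.804+0.040i$ & $0.064-0.113i$ & $-0.801+0.038i$ & $-0.171-0.140i$ & $-0.068+0.168i$\\
\hline
$\sum_lR_l$ & $0.14+0.40i$ & $0.98-0.09i$ & $0.47+0.06i$ & $0.01-0.07i$ & $-0.08+0.00i$\\
$\sum_lR_l+2wCw$ & $1.00+0.01i$ & $0.99-0.01i$ & $0.98+0.00i$ & $0.00$ & $0.00-0.01i$\\
\hline
\end{tabular}
\caption{Terms of eq.~(\ref{main}) in the isospin limit, with moments in nuclear
magnetons. The last two rows test the sum rule (\ref{larmor}) without and with the
new term. The overall sign of a transition column is
conventional.\label{tab:parts}}
\end{table}

The last two rows of table~\ref{tab:parts} show the size of the omission. Without
the new term, the sum rule fails by about one half for the $\Lambda(1670)$ and almost
completely for the broad $\Lambda(1405)$ pole. With it, the static sum rule holds to
about $0.02$, and the remainder is a recoil correction.

For the isospin correction we use the differences $m_{K^0}-m_{K^\pm}=3.93$,
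$M_n-M_p=1.29$, $M_{\Sigma^-}-M_{\Sigma^+}=8.08$ and $M_{\Xi^-}-M_{\Xi^0}=6.85$~MeV, and
$\mu_{\Lambda\Sigma^0}=1.61$. The $I=1$ basis is
$(K^-p-\bar K^0n)/\sqrt2$, $(\pi^-\Sigma^+-\pi^+\Sigma^-)/\sqrt2$, $\pi^0\Lambda$,
$\eta\Sigma^0$, $(K^+\Xi^--K^0\Xi^0)/\sqrt2$. At $z_2$ we find
\begin{align}
10^3\,\delta w&=(7.9-0.6i,\ -1.5+3.7i,\ 3.1+2.6i,\ 0.8-0.2i,\ 0.4-0.3i),\nonumber\\
\cK w&=(14.05-0.41i,\ -0.38+0.88i,\ -0.46+1.65i,\ 3.44+0.63i,\ -0.10+1.01i).
\end{align}
The two terms of (\ref{iso}) are $-0.008-0.108i$ and $0.211-0.020i$. The correction is
larger than the isospin symmetric moment, because it multiplies the isovector
nucleon moment $2.35$. At $z_1$ the two terms are each about $0.02$ and cancel to
better than $0.01$. We have not evaluated this correction for the $\Lambda(1670)$,
whose only nearby threshold is the unsplit $\eta\Lambda$ one, or for the transitions.
Our results are
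\begin{gather}
\mu_{11}=0.80+0.04i,\qquad \mu_{22}=0.27-0.24i,\qquad \mu_{33}=-0.80+0.04i,\nonumber\\
|\mu_{32}|=0.22,\qquad |\mu_{31}|=0.18 .
\label{final}
\end{gather}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccc}
\hline
 & $\mu_{11}$ & $\mu_{22}$ & $\mu_{33}$ & $|\mu_{32}|$ & $|\mu_{31}|$\\
\hline
Ref.~\cite{JHNOR}, moduli at the poles & $0.30$ & $0.41$ & $0.23$ & $0.019$ & $0.093$\\
\hline
(a) static, vertices of \cite{JHNOR} & $0.24+0.26i$ & $0.10-0.15i$ & $-0.23$ & $0.09$ & $0.09$\\
(b) static, with $\{C,\mu\}$ & $0.81+0.06i$ & $0.04-0.13i$ & $-0.70+0.03i$ & $0.21$ & $0.16$\\
(c) covariant, eq.~(\ref{main}) & $0.80+0.04i$ & $0.06-0.11i$ & $-0.80+0.04i$ & $0.22$ & $0.18$\\
(d) as (c), SU(3) moments & $0.98+0.07i$ & $0.10-0.14i$ & $-1.01+0.03i$ & $0.29$ & $0.25$\\
\hline
\end{tabular}
\caption{Effect of the successive changes. Rows (a)--(d) are in the isospin limit,
and rows (a)--(c) use the measured baryon moments. In (a) and (b) the loop is the
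divided difference of $G$.\label{tab:steps}}
\end{table}

Table~\ref{tab:steps} traces the differences from \cite{JHNOR}. As a check, we can
recover the five published pole values from the earlier vertices. Row (a) gives the
$\Lambda(1670)$ value directly. With those vertices, eq.~(\ref{iso}) adds
$-0.07-0.03i$ to $\mu_{11}$ and $0.19-0.15i$ to $\mu_{22}$. The moduli become $0.29$ and
$0.41$, to be compared with $0.30\pm0.01$ and $0.41\pm0.01$.

For the transitions, \cite{JHNOR} uses the loop $-dG/dz$ without stating its
argument. If we take it at the mean of the two pole energies, row (a) changes to
$|\mu_{32}|=0.02$ and $|\mu_{31}|=0.09$, in agreement with the published values. This
derivative is a poor substitute for (\ref{dd}), since the $\KN$ and $\eta\Lambda$ branch
points lie between the two poles. Using the proper loop raises $|\mu_{32}|$ to $0.09$,
and the new contact term raises it to $0.21$.

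The width of a magnetic dipole transition with photon momentum $q$ is
\begin{equation}
\Gamma=\frac{\alpha\,|\mu_{ab}|^2q^3}{M_p^2}.
\end{equation}
The real parts of the poles give $q=234$~MeV for $z_3\to z_2$ and $264$~MeV for
$z_3\to z_1$. Both widths are then close to $5$~keV. With the total width of $40$~MeV,
each corresponds to a branching ratio of $1.3\times10^{-4}$. These are narrow width
estimates. The two poles interfere in the $\pi\Sigma$ spectrum, so the two rates
should not be added.

Rows (b)--(d) give an indication of the higher order effects. They differ from row
(c) by up to about $0.2$ for $\mu_{11}$ and $\mu_{33}$, $0.04$ for $\mu_{22}$, and $0.07$ for the
transitions. Changing $c$ from $-1/2$ to $0$ moves no entry by more than $0.03$. These
variations are not error bounds. The calculation keeps the leading order amplitude
of \cite{ORB}. Born terms and higher order kernels will modify the numbers,
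especially for the broad pole, whose position is model dependent \cite{SHJ11}.

\section{Comparison with quark model results}

Ref.~\cite{JHNOR} evaluated the same quantities with the three-quark wave functions
of \cite{IK} and \cite{HLC}. The results were $-0.13$ and $-0.15$ for the
$\Lambda(1405)$, $0.01$ and $-0.23$ for the $\Lambda(1670)$, and $0.14$ and $0.26$ for the
modulus of the transition moment. The chiral quark model of \cite{MKSD} gives a
transition moment of about $0.08$.

Our $|\mu_{32}|=0.22$ lies between the two three-quark values. The hundredfold
difference in the decay rate reported in \cite{JHNOR} therefore disappears.
Table~\ref{tab:parts} shows why the transition is not small. The $\KN$ and
$\eta\Lambda$ overlaps have opposite signs and largely cancel in the orthogonality
relation. The average nucleon moment and the $\Lambda$ moment also have opposite
signs, so the same two channels add in $\mu_{32}$.

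The diagonal moments now separate the two pictures more clearly. Both
$\Lambda(1405)$ poles have positive real parts, unlike the three-quark values above.
The $\Lambda(1670)$ moment, which was equal in size to the value obtained with
\cite{HLC}, is now more than three times larger. For $\mu_{22}$ one should keep in mind
that about three quarters of the real part comes from isospin breaking. A lattice
calculation with equal $u$ and $d$ masses should be compared with the symmetric value
in table~\ref{tab:parts}.

\section{Conclusion}

We have shown that the on-shell Weinberg--Tomozawa vertex must be accompanied by the
magnetic contact current $\{C,\kappa\}/4f^2$. This current is required by the tree
level chiral amplitude and by Larmor's theorem. For neutral states with SU(3)
symmetric moments it cancels the whole $F$-type contact term used so far. Together
with the covariant loops it leads to the closed, gauge invariant expression
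(\ref{main}), which contains no new fitted parameter.

The moments of the broad $\Lambda(1405)$ pole and of the $\Lambda(1670)$ become nearly
real, close to $+0.8\,\mu_N$ and $-0.8\,\mu_N$. The moment of the narrow pole changes
little and is dominated by isospin breaking. The decay
$\Lambda(1670)\to\Lambda(1405)\gamma$ has a width of about $5$~keV. It is thus much more
accessible than was thought, but its rate does not distinguish a dynamically
generated state from a three-quark one. The same contact current is needed for the
$N(1535)$ moments of \cite{HNJH} and for the magnetic form factors of
\cite{SHJ08,SHJ11}.

\end{document}
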